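\documentclass[reqno]{amsart}
\usepackage{amssymb}
\usepackage{enumerate}
\usepackage{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\bo}{{\beth_\omega}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\ran}{\operatorname{ran}}
\newcommand{\MED}[3]{\mathbf M(#1,#2,#3)\to\mathbf{ED}}
\newcommand{\CF}[4]{\chi_{\rm CF}(#1,#2,#3)\le #4}

\title[Essential disjointness without pcf theory]
{Essentially disjoint families and conflict free colorings
without pcf theory or singular compactness}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{revised GCH, almost disjoint, essentially disjoint,
conflict free coloring}

\begin{document}

\begin{abstract}
L.~Soukup proved that for $\mu<\bo\le\lambda$
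\begin{itemize}
\item the $\mu$-almost disjoint subfamilies of $[\lambda]^{\bo}$ are
essentially disjoint, and
\item the $\mu$-almost disjoint subfamilies of $[\lambda]^{\ge\bo}$ admit
conflict free colorings with $\bo$ colors.
\end{itemize}
We give short proofs of both statements, and of his general theorem that
derives the second from the first. No result beyond basic set theory is
quoted. In particular, the required case of Shelah's Revised GCH, which the
earlier proofs take as a black box, is proved in about a page. Singular
compactness and elementary submodels are replaced by a single recursion that
treats regular and singular cardinals alike.
\end{abstract}
\maketitle

\section{Introduction}

The question of how close an almost disjoint family must be to a disjoint one
goes back to Miller \cite{Mi}. It was later taken up, among others, by
Komj\'ath \cite{Ko}, by Hajnal, Juh\'asz, Soukup and Szentmikl\'ossy
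\cite{HJSS}, by Soukup \cite{So} and by Kojman \cite{Kj}.

A family is \emph{$\mu$-almost disjoint} if any two of its members have fewer
than $\mu$ common points. A family $\mc A$ of sets of size $\kappa$ is
\emph{essentially disjoint} (\textbf{ED}) if its members become pairwise
disjoint when a suitable set $F(A)$ of size $<\kappa$ is deleted from each
$A\in\mc A$. We write $\MED\lambda\kappa\mu$ if all $\mu$-almost disjoint
subfamilies of $[\lambda]^\kappa$ are \textbf{ED}.

For a coloring $c$ and a set $A$, let $I_c(A)$ be the set of colors that occur
exactly once on $A$. The coloring is \emph{conflict free} for $\mc A$ if
$I_c(A)\neq\emptyset$ for all $A\in\mc A$. We write
$\CF\lambda{{\ge}\kappa}\mu\rho$ if all $\mu$-almost disjoint subfamilies of
$[\lambda]^{\ge\kappa}$ have such colorings with $\rho$ colors.

Komj\'ath \cite{Ko} established $\MED\lambda\omega r$ for finite $r$, and
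$\MED\lambda{\omega_2}\omega$ under GCH. Conflict free colorings of such
families were constructed in \cite{HJSS}. Soukup \cite{So} then obtained the
following results in ZFC:
\begin{enumerate}[(A)]
\item $\MED\lambda\bo\mu$ for $\mu<\bo\le\lambda$;
\item if $\mu\le\kappa\le\lambda$ and $\kappa\ge\omega$, then
$\MED\lambda\kappa\mu$ implies $\CF\lambda{{\ge}\kappa}\mu\kappa$;
\item $\CF\lambda{{\ge}\bo}\mu\bo$ for $\mu<\bo\le\lambda$.
\end{enumerate}
His proof quotes Shelah's Revised GCH \cite{Sh460}. It goes through a singular
compactness theorem, two decomposition results, each with a regular and a
singular case, and a recursive coloring with an ideal of forbidden colors.
Kojman \cite{Kj} obtained more general splitting theorems, and bounds on
conflict free numbers, from the arithmetic of density and a filtration theorem
for anti-monotone set functions. His filtrations need no singular compactness,
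but they too rest on the Revised GCH.

We prove (A), (B) and (C) from scratch; see Theorem~\ref{tm:ed} and
Corollary~\ref{cor:cf}. As in \cite{So}, (B) comes from a stronger statement,
Theorem~\ref{tm:cf}. There are three simplifications.
\begin{enumerate}[(a)]
\item One decomposition, Theorem~\ref{tm:dec}, serves both (A) and (B), and
its proof does not look at cofinalities. It is a model-free version of an
observation on elementary chains which Kojman credits to Shelah
\cite[end of Section~2]{Kj}. Induction along such a decomposition is Miller's
method, also followed in \cite{So,Kj}.

\item The Revised GCH for $\bo$ gets a direct proof, Theorem~\ref{tm:rgch}.
The plan is that of Shelah's proof in \cite[\S1]{Sh829}, expounded in
\cite{AM}: induct on $\lambda$, code $\lambda$ by functions that differ almost
everywhere, and cover each coordinate separately. That proof develops weak
forms of the pcf results it needs. Here the functions come from a greedy choice
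and the pigeonhole principle, and no scales, true cofinalities or generators
appear. Well-foundedness modulo a countably complete ideal is the tool of
Galvin and Hajnal \cite{GH}, applied to the Revised GCH also by Eisworth
\cite{Ei}, and our ideals $J_\alpha$ are analogues of the ideals that Shelah
attaches to the Galvin--Hajnal rank.

\item We reduce (B) to the proper coloring of a graph. Singular compactness is
used in \cite{So} to make each set meet the earlier blocks of a decomposition
in \emph{fewer than} $\kappa$ points. For us the easy bound \emph{at most}
$\kappa$ suffices, because essential disjointness turns the surplus edges into
a forest.
\end{enumerate}

Functions are identified with their graphs, so $u$ is \emph{covered} by a set
of functions if at each point of $\dom(u)$ it agrees with one of them. For a
sequence of sets $X_\zeta$ we put $X_{<\zeta}=\bigcup_{\eta<\zeta}X_\eta$. A
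\emph{chain} is a $\subseteq$-increasing sequence of sets indexed by an
ordinal. For an infinite cardinal $\theta$,
\begin{equation}\label{eq:chain}
\text{the union of a chain of sets of size $<\theta$ has size $\le\theta$.}
\end{equation}
Indeed, if the union is well-ordered in order of first appearance, then each
point has fewer than $\theta$ predecessors.

\section{A poor man's L\"owenheim--Skolem theorem}

\begin{theorem}\label{tm:dec}
Let $|V|=\lambda>\kappa\ge\omega$, and let $N_n:\mc P(V)\to\mc P(V)$, for
$n<\omega$, be maps such that
\begin{itemize}
\item[$(\circ)$] for each cardinal $\rho\ge\kappa$ there is $n$ with
$|N_n(U)|\le\rho$ for all $U\in[V]^{\le\rho}$.
\end{itemize}
Then $V$ can be partitioned into (possibly empty) blocks $X_\zeta$,
$\zeta<\lambda$, of size $<\lambda$ with the following property. For each
$\zeta$ there is $n$ such that $X_{<\zeta}$ is the union of a chain of sets $U$
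satisfying $N_n(U)\subseteq X_{<\zeta}$.
\end{theorem}

\begin{proof}
Write $V=\{v_\eta:\eta<\lambda\}$, and enumerate each subset of $V$ in the
order type of its cardinality. By recursion on $\xi<\lambda$, let $U_\xi$
consist of the points $v_\eta$ with $\eta<\xi$, together with the elements of
index less than the ordinal $\kappa+\xi$ in each $N_n(U_\eta)$ with $\eta<\xi$
and $n<\omega$. This is a continuous chain with union $V$. We have
$U_0=\emptyset$ and $|U_\xi|\le|\kappa+\xi|<\lambda$.

Put $X_\zeta=U_{\omega\zeta+\omega}\setminus U_{\omega\zeta}$. Then
$X_{<\zeta}=U_{\omega\zeta}=\bigcup_{\eta<\omega\zeta}U_\eta$. Take $n$ from
$(\circ)$ for $\rho=|\kappa+\omega\zeta|$. If $\eta<\omega\zeta$, then all
elements of $N_n(U_\eta)$ have index less than $\rho\le\kappa+\omega\zeta$, so
they belong to $U_{\omega\zeta}$.
\end{proof}

\section{Almost disjoint sets of size $\beth_\omega$}

\begin{definition}
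Let $\nu$ be an infinite cardinal. A set $X$ is \emph{$\nu$-tame} if for every
cardinal $\theta<\bo$ there are functions $p_x:\theta\to X$, for $x\in X$, such
that each partial function from $\theta$ to $X$ is covered by at most $\nu$ of
them.
\end{definition}

This property depends only on $|X|$, and it persists when $\nu$ is increased.
For $X\ne\emptyset$ it is enough to cover the total functions. The point is
that $\nu$ does not depend on $\theta$.

\begin{theorem}[Shelah's Revised GCH for $\bo$]\label{tm:rgch}
Every set is $\nu$-tame for some $\nu<\bo$.
\end{theorem}

\begin{proof}
We use induction on the cardinality $\lambda$ of the set. For $\lambda<\bo$ the
constant functions work, so let $\lambda\ge\bo$.

In this proof an \emph{ideal} is a proper ideal, closed under countable unions,
on some cardinal $\sigma<\bo$. It need not contain the singletons. Subsets of
$\sigma$ outside the ideal are called \emph{positive}. There are at most
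$2^{2^\sigma}<\lambda$ ideals on $\sigma$.

\medskip\noindent\textbf{Case 1.}
\emph{For every $\sigma<\bo$ and every ideal $I$ on $\sigma$ there is a set
$P_I\subseteq{}^\sigma\lambda$ of size $\le\lambda$ such that each
$u:\sigma\to\lambda$ agrees with some member of $P_I$ on an $I$-positive set.}

\smallskip
Given $\theta<\bo$, let $P$ be the union of the sets $P_I$ over all ideals $I$
on $\theta$. Then $|P|\le\lambda$. For $u:\theta\to\lambda$ let
\[
I=\{Z\subseteq\theta: u\restriction Z
\text{ is covered by countably many members of }P\}.
\]
If $\theta\notin I$, then $I$ is an ideal and $u$ agrees with no member of $P$
on an $I$-positive set, contrary to $P_I\subseteq P$. So $\theta\in I$, and
$\lambda$ is $\omega$-tame.

\medskip\noindent\textbf{Case 2.}
\emph{For some ideal $I$ on some $\sigma<\bo$ there is no such $P_I$.}

\smallskip
From now on ``a.e.''\ and ``positive'' refer to $I$. The relation
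``$h<g$ a.e.''\ is well-founded on ${}^\sigma\lambda$, because along an
infinite descending sequence all the inequalities would hold at a common point.
So by the case assumption we can choose $g_\alpha:\sigma\to\lambda$, for
$\alpha<\lambda^+$, such that
\[
\text{$g_\alpha$ is minimal among the functions that differ a.e.\ from each
$g_\beta$, $\beta<\alpha$.}
\]
Let $J_\alpha$ consist of the sets $Y\subseteq\sigma$ for which there is
$h:Y\to\lambda$ with
\[
\text{$h<g_\alpha$ a.e.\ on $Y$,\quad and for each $\beta<\alpha$,\
$h\ne g_\beta$ a.e.\ on $Y$.}
\]
Such witnesses $h$ can be restricted, and countably many of them with disjoint
domains can be glued together. By minimality $\sigma\notin J_\alpha$, so
$J_\alpha$ is an ideal. For $\alpha<\delta<\lambda^+$, a restriction of
$g_\delta$ witnesses that
\begin{equation}\label{eq:incr}
\{i<\sigma: g_\delta(i)\le g_\alpha(i)\}\in J_\alpha .
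\end{equation}

Some ideal $J$ equals $J_\alpha$ for $\lambda^+$ many $\alpha$. Let $T$ consist
of the first $\lambda$ of these indices, let $\delta$ be the next one, and put
$f=g_\delta$. By the inductive hypothesis each ordinal $f(i)<\lambda$ is
$\beth_n$-tame for some $n$. As $J$ is closed under countable unions, there is
$\nu=\beth_n$ such that
\[
W=\{i<\sigma: f(i)\text{ is $\nu$-tame}\}\notin J.
\]
For $\alpha\in T$ let $W_\alpha=\{i\in W: g_\alpha(i)<f(i)\}$. By
\eqref{eq:incr} we have $W_\alpha\notin J$. Since $J=J_\delta$, it follows that
\begin{equation}\label{eq:meet}
\text{each $h\in\textstyle\prod_{i\in W_\alpha}f(i)$ agrees with some
$g_\beta$, $\beta<\delta$, on a positive set.}
\end{equation}

We show that $T$ is $\nu^\sigma$-tame. This will finish the proof, as
$|T|=\lambda$ and $\nu^\sigma<\bo$. Fix $\theta<\bo$. For $i\in W$ let the
functions $p^i_\xi:\theta\to f(i)$, $\xi<f(i)$, witness that $f(i)$ is
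$\nu$-tame. Put
\[
E=\{g_\beta\restriction Y:\ \beta<\delta,\ Y\subseteq W\text{ is positive, and }
g_\beta(i)<f(i)\text{ for all }i\in Y\}.
\]
Then $|E|\le\lambda\cdot2^\sigma=\lambda$. Since the $g_\alpha$ differ a.e.,
for $e\in E$ and $j<\theta$ there is at most one $\alpha\in T$ with
\[
g_\alpha(i)=p^i_{e(i)}(j)\quad\text{for all }i\in\dom(e).
\]
Let $q_e(j)$ be this $\alpha$, or $\min T$ if there is none. We claim that each
$u:\theta\to T$ is covered by at most $\nu^\sigma$ of the functions $q_e$.

For $i\in W$ consider the partial function $j\mapsto g_{u(j)}(i)$, defined when
$i\in W_{u(j)}$. Its values lie in $f(i)$, so it is covered by
$\{p^i_\xi:\xi\in Z_i\}$ for some $Z_i\in[f(i)]^{\le\nu}$. Hence for each
$j<\theta$ there is $h_j\in\prod_{i\in W_{u(j)}}Z_i$ with
\[
g_{u(j)}(i)=p^i_{h_j(i)}(j)\quad\text{for all }i\in W_{u(j)}.
\]
Comparing the last two displays, we get $q_e(j)=u(j)$ whenever $e\in E$ and
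$e\subseteq h_j$. By \eqref{eq:meet} every $h_j$ has a restriction in $E$. As
$|Z_i|\le\nu$, there are at most $\nu^\sigma$ distinct functions among the
$h_j$. Choose one restriction $e\in E$ for each of these functions. The
corresponding $q_e$ cover $u$.
\end{proof}

\noindent\emph{Remark.} If $\rho\ge\bo$ is $\nu$-tame and $\nu<\theta<\bo$,
then each set in $[\rho]^\theta$ lies in the union of fewer than $\theta$ of
the sets $\ran(p_x)$. This is the usual formulation $\rho^{[\theta]}=\rho$. A
reader content to quote it from \cite{Sh460} may skip the proof above, since
the next lemma uses only these ranges.

\begin{lemma}\label{lm:count}
For $\mu<\bo\le\rho$ there is $n<\omega$ such that, whenever $\mc A$ is
$\mu$-almost disjoint and $|X|\le\rho$, at most $\rho$ sets $A\in\mc A$ satisfy
$|A\cap X|\ge\beth_n$.
\end{lemma}

\begin{proof}
We count as in \cite{So}. Let $\rho$ be $\nu$-tame with $\nu<\bo$, and take
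$\theta=\beth_n>\nu+\mu$. We may assume $|X|=\rho$. Let $p_x:\theta\to X$,
$x\in X$, witness that $X$ is $\nu$-tame. If $|A\cap X|\ge\theta$, then an
injection of $\theta$ into $A\cap X$ is covered by at most $\nu$ of the $p_x$.
Since $\nu\cdot\mu<\theta$, the set $A$ includes a $\mu$-element subset of some
$\ran(p_x)$. There are at most $\rho\cdot2^\theta=\rho$ such subsets, and each
is included in at most one member of $\mc A$.
\end{proof}

\begin{theorem}\label{tm:ed}
If $\mu<\bo\le\lambda$, then $\MED\lambda\bo\mu$.
\end{theorem}

\begin{proof}
Let $\mc A\subseteq[\lambda]^{\bo}$ be $\mu$-almost disjoint. We use induction
on $|\mc A|$. If $|\mc A|\le\bo$, enumerate $\mc A$ as
$\{A_\alpha:\alpha<|\mc A|\}$ without repetition, and let
$F(A_\alpha)=A_\alpha\cap A_{<\alpha}$. This set has size at most
$|\alpha|\cdot\mu<\bo$.

If $|\mc A|>\bo$, then for $\mc U\subseteq\mc A$ put
\[
N_n(\mc U)=\{A\in\mc A:|A\cap\textstyle\bigcup\mc U|\ge\beth_n\}.
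\]
By Lemma~\ref{lm:count} these maps satisfy $(\circ)$ with $\kappa=\bo$, so
Theorem~\ref{tm:dec} partitions $\mc A$ into smaller blocks $\mc A_\zeta$. Let
$A\in\mc A_\zeta$. For some $n$, the family $\mc A_{<\zeta}$ is the union of a
chain of families $\mc U$ with $A\notin N_n(\mc U)$. Hence
$|A\cap\bigcup\mc A_{<\zeta}|\le\beth_n$ by \eqref{eq:chain}. By the inductive
hypothesis some $F_\zeta$ witnesses that $\mc A_\zeta$ is \textbf{ED}. Then
\[
F(A)=F_\zeta(A)\cup\bigl(A\cap\textstyle\bigcup\mc A_{<\zeta}\bigr)
\qquad(A\in\mc A_\zeta)
\]
witnesses that $\mc A$ is \textbf{ED}.
\end{proof}

\section{From essential disjointness to conflict free colorings}

Let $\kappa\ge\omega$. Following \cite{So}, a family $\mc A$ of sets of size
$\ge\kappa$ is \emph{$\kappa$-hereditarily essentially disjoint}
($\kappa$-\textbf{hED}) if $\{H(A):A\in\mc A\}$ is \textbf{ED} for every choice
of sets $H(A)\in[A]^\kappa$. This property passes to subfamilies, and it has
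three immediate consequences.
\begin{enumerate}[(H1)]
\item $\mc A$ is $\kappa$-almost disjoint. (Otherwise choose $H(A)$ and $H(B)$
inside $A\cap B$, differing in one point.)
\item Given $H(A)\in[A]^{\le\kappa}$ for $A\in\mc A$, there are
$F(A)\in[H(A)]^{<\kappa}$ such that the sets $H(A)\setminus F(A)$ are disjoint
for distinct $A$. (Enlarge each $H(A)$ to size $\kappa$.)
\item For any set $Y$, at most $|Y|$ members of $\mc A$ meet $Y$ in at least
$\kappa$ points. (By (H2) they include disjoint nonempty subsets of $Y$.)
\end{enumerate}

\begin{theorem}\label{tm:cf}
If $\lambda\ge\kappa\ge\omega$ and $\mc A\subseteq[\lambda]^{\ge\kappa}$ is
$\kappa$-\textbf{\textup{hED}}, then some $c:\lambda\to\kappa$ satisfies
$|I_c(A)|=\kappa$ for all $A\in\mc A$.
\end{theorem}

If $\MED\lambda\kappa\mu$ holds, then every $\mu$-almost disjoint subfamily of
$[\lambda]^{\ge\kappa}$ is $\kappa$-\textbf{hED}. So Theorems~\ref{tm:cf}
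and~\ref{tm:ed} give (B) and (C) in the following form.

\begin{corollary}\label{cor:cf}
Suppose that $\mu\le\kappa\le\lambda$, $\kappa\ge\omega$ and
$\MED\lambda\kappa\mu$. Then for every $\mu$-almost disjoint
$\mc A\subseteq[\lambda]^{\ge\kappa}$ there is $c:\lambda\to\kappa$ with
$|I_c(A)|=\kappa$ for all $A\in\mc A$. In particular, this conclusion holds
whenever $\mu<\kappa=\bo\le\lambda$.
\end{corollary}

Theorem~\ref{tm:cf} will follow from $\kappa$ independent applications of the
next lemma.

\begin{lemma}\label{lm:graph}
Let $\mc A$ be $\kappa$-\textbf{\textup{hED}}, and let $x_A\in A$, for
$A\in\mc A$, be distinct points. Join distinct $A,B\in\mc A$ by an edge if
$x_A\in B$ or $x_B\in A$. Then this graph has a proper coloring with $\kappa$
colors.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lm:graph}]
We use induction on $|\mc A|$. If $|\mc A|\le\kappa$, color injectively.
Otherwise, for $\mc U\subseteq\mc A$ write $x[\mc U]=\{x_B:B\in\mc U\}$ and put
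\[
N(\mc U)=\{A\in\mc A:\ x_A\text{ lies in two members of }\mc U,\text{ or }
|A\cap x[\mc U]|\ge\kappa\}.
\]
By (H1) and (H3) we have $|N(\mc U)|\le|\mc U|+\kappa$. So
Theorem~\ref{tm:dec}, with all $N_n$ equal to $N$, partitions $\mc A$ into
smaller blocks $\mc A_\zeta$. If $A\in\mc A_\zeta$, then $\mc A_{<\zeta}$ is
the union of a chain of families $\mc U$ with $A\notin N(\mc U)$. Hence $x_A$
lies in at most one member of $\mc A_{<\zeta}$, and by \eqref{eq:chain} the set
\[
H(A)=A\cap x[\mc A_{<\zeta}]
\]
has size $\le\kappa$. Take sets $F(A)$ as in (H2), and well-order $\mc A$ block
after block. An edge joining $A$ to an earlier vertex $B$ is of at least one of
the following types:
\begin{enumerate}[(i)]
\item $A$ and $B$ are in the same block;
\item $B$ is in an earlier block, and $x_A\in B$ or $x_B\in F(A)$;
\item $B$ is in an earlier block, and $x_B\in H(A)\setminus F(A)$.
\end{enumerate}
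The graph of type (i) edges is $\kappa$-colorable by the inductive hypothesis.
In the graph of type (ii) edges each vertex has fewer than $\kappa$ earlier
neighbors, so it can be colored greedily with $\kappa$ colors. In the graph of
type (iii) edges each vertex has at most one later neighbor. The first vertex
of a cycle would have two, so this graph is a forest and is $2$-colorable. The
product of the three colorings is proper for the whole graph, and it uses at
most $\kappa$ colors.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{tm:cf}]
By (H2) the members of $\mc A$ have pairwise disjoint subsets of size $\kappa$.
So there are distinct points $x_{A,\gamma}\in A$ for $A\in\mc A$ and
$\gamma<\kappa$. For each $\gamma$ let $d_\gamma:\mc A\to\kappa$ be the
coloring that Lemma~\ref{lm:graph} gives for the points $x_{A,\gamma}$,
$A\in\mc A$. Put
\[
c(x_{A,\gamma})=\langle\gamma,d_\gamma(A)\rangle ,
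\]
and give all other points of $\lambda$ one extra color. At most $\kappa$ colors
are used, so we may regard $c$ as a map into $\kappa$.

A point of $A$ with color $\langle\gamma,d_\gamma(A)\rangle$ has the form
$x_{B,\gamma}$, where $d_\gamma(B)=d_\gamma(A)$. Since $x_{B,\gamma}\in A$ and
$d_\gamma$ is proper, $B=A$. Thus
$\langle\gamma,d_\gamma(A)\rangle\in I_c(A)$ for every $\gamma<\kappa$.
\end{proof}

\end{document}
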